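\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qed}{\hfill\rule{4pt}{10pt}}

\begin{document}

\begin{center}
{\textsf{\huge Promotion of two-row tableaux}}
\vspace{2mm}\\
{\textsf{\huge and energy functions of crystals}}
\vspace{12mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Sch\"utzenberger's promotion permutes the standard Young tableaux
of a given shape. Its orbits are understood for rectangles and a few
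other shapes, but already for the shape $(8,6)$ its order is
$7{,}554{,}844{,}752$. We determine the orbits for every straight
or skew shape with two rows. The energy function of crystals,
corrected by a boundary term, attaches to each tableau a rigged
configuration. Promotion preserves its shape and rotates its riggings.
We obtain formulas for the length of every orbit and for the number
of orbits of each length. In particular, orbits on two-row shapes
with $n$ boxes have length at most $\exp O(\sqrt n\log n)$, while the
order of promotion on the shape $(b+2,b)$ is $\exp\Theta(b^2)$.
\end{abstract}

\section{Introduction}
Promotion was introduced by Sch\"utzenberger \cite{Schu}.
It is a permutation
$$\partial:\mbox{standard tableau}\longmapsto\mbox{standard tableau}$$
that preserves the shape, and a basic problem is to find its cycle type.
On a rectangle with $n$ boxes one has $\partial^n=1$, and the cycle type
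is given by the cyclic sieving theorem of Rhoades \cite{R}.
For two rows of equal length, promotion is the rotation of
noncrossing matchings \cite{PPR}. Staircases and some shifted shapes
also have promotion of small order \cite{EG,H}.
Stanley's survey \cite{St} is a good guide to these results.

Outside this short list promotion has looked irregular, even for two rows.
Striker and Williams \cite{SW} point out that on the $1001$ tableaux of
shape $(8,6)$ its order is $7{,}554{,}844{,}752$.
The closest work known to us is that of Pierson \cite{P},
who fixes the second row and lets the first row grow.
She shows that the orbit lengths are then generically governed by a
polynomial in $n$, whose degree is the number of different lengths of runs
in the second row. We know of no formula that covers arbitrary row lengths,
such as $(8,6)$, or skew shapes.

In this paper we solve the problem for all straight and skew shapes
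with two rows. The idea comes from the box-ball systems, where energy
functions of crystals give conserved quantities \cite{FOY}.
Our presentation parallels that of Sakamoto \cite{Sak},
who showed that the energies contain much more.
If the local energies of a path are arranged in a table, then the sums of
the rows give the shape of its rigged configuration,
and the positions of the entries give the riggings.
The ordinary rigged configuration of a tableau is not preserved
by promotion. We show that one boundary term in the energy repairs this.

In more detail, we write a tableau as a word $x_1\cdots x_n$ in the letters
$1$ and $2$, that is, as a lattice path above a floor.
Its energy counts the factors $21$.
The cyclic pair $x_nx_1$ is counted as well, but only when the path does
not touch the floor between its ends.
Deleting the counted pairs gives a shorter path of the same kind.
Repeating this produces a table of local energies, and from the table we
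read a partition $\nu$ and one cyclic sequence of riggings for each
row length. Our main result (Theorem \ref{th:main}) expresses
the length of the orbit, and the number of orbits, through these data.

The key step is Proposition \ref{prop:red}. It says that, after a change
of time, promotion is the product of promotion on the shorter path and
a cyclic shift of the riggings. Deletion of pairs is known in the theory of
periodic box-ball systems as $10$-elimination \cite{YYT,KS}, and our
formula is an analogue of the period formulas of \cite{YYT,KTT}.
What is new here is the boundary term, which makes the elimination
compatible with promotion. We do not treat shapes with three or more rows,
or semistandard tableaux.

Section 2 introduces paths and their energy. Section 3 contains the main
theorem, two corollaries and examples. In Section 4 we prove that the
energies are conserved and carry out the reduction to a shorter path.
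The theorem and the corollaries are proved in Section 5.
The Appendix translates promotion into the language of paths.

\section{Preliminaries}
\subsection{Tableaux as paths}
For integers $n,c,s\ge0$, let $\cP(n;c,s)$ be the set of words
$w=x_1\cdots x_n$ in the letters $1,2$ whose {\it heights}
$$h_j=c+\#\{i\le j\mid x_i=1\}-\#\{i\le j\mid x_i=2\}\qquad(0\le j\le n)$$
satisfy $h_j\ge0$ and $h_n=s$. We call these words {\it paths}.
An {\it interior zero} is an index $j$ with $0<j<n$ and $h_j=0$.

Every skew shape with two rows is a translate of a shape
$(\lambda_1,\lambda_2)/(c)$. Given a standard tableau of this shape,
let $x_j$ be the row that contains $j$. This identifies the tableaux with
$\cP(n;c,s)$, where $n=\lambda_1+\lambda_2-c$ and $s=\lambda_1-\lambda_2$.
Straight shapes correspond to $c=0$.

\subsection{Promotion}
The definition of $\partial$ and the proof of the next lemma are
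in the Appendix.

\begin{lemma}\label{lem:prom}
Let $w=x_1\cdots x_n\in\cP(n;c,s)$ with $n\ge1$.
Suppose that $x_1=1$ and that $h_z=0$ for some $z\ge1$.
Take the least such $z$. Then $z\ge2$, $x_z=2$ and
\begin{equation}\label{eq:hit}
\partial w=x_2\cdots x_{z-1}\,1\,x_{z+1}\cdots x_n\,2 .
\end{equation}
In all other cases $\partial w=x_2\cdots x_nx_1$.
\end{lemma}
In the first case we say that $w$ {\it hits the floor at} $z$.
In the second case we say that $w$ {\it rotates}.

A nonempty path begins with $1$ if $c=0$, and ends with $2$ if $s=0$.
The {\it trimmed path} $\hat w$ is obtained by deleting these forced letters.
It runs from height $\max(c,1)$ to height $\max(s,1)$.

\subsection{Energy function}
Let $H(x\otimes y)=1$ if $xy=21$, and $H(x\otimes y)=0$ otherwise.
This is the energy function of the $A_1^{(1)}$ crystal
$B^{1,1}\otimes B^{1,1}$, with the two letters exchanged relative to
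\cite{Sak}. For $w\in\cP(n;c,s)$ define the {\it boundary term}
$$\beta(w)=\begin{cases}
H(x_n\otimes x_1)&\mbox{if $n\ge1$ and $w$ has no interior zero},\\
0&\mbox{otherwise}.\end{cases}$$
The {\it local energies} and the {\it energy} of $w$ are
\begin{equation}\label{eq:H}
H_j(w)=H(x_j\otimes x_{j+1})\quad(1\le j<n),\qquad
H_n(w)=\beta(w),\qquad E(w)=\sum_{j=1}^nH_j(w).
\end{equation}
The index $j$ is read modulo $n$.
We call $w$ {\it terminal} in the following three cases.
\begin{enumerate}
\item[(A)] $w=1^n$ or $w=2^n$, where $n\ge0$.
\item[(B)] $w=12$ and $c=s=0$.
\item[(C)] $\hat w=(21)^m$ or $\hat w=(12)^m$, where $m\ge1$.
\end{enumerate}

\section{Orbits of promotion from the energy function}
Fix $n,c,s$. Write $x_+=\max(x,0)$, $c_i=(c-i)_+$ and $s_i=(s-i)_+$.
Let $\nu$ be a partition with column lengths $\ell_1\ge\ell_2\ge\cdots$.
Then $m_i=\ell_i-\ell_{i+1}$ is the number of rows of length $i$.
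Define the {\it vacancy numbers} by
\begin{equation}\label{eq:p}
p_i=n-(i-c)_+-(i-s)_+-2Q_i,\qquad Q_i=\ell_1+\cdots+\ell_i .
\end{equation}

\begin{definition}\label{def:adm}
Let $k\ge0$ be the number of columns of $\nu$.
We call $\nu$ admissible if it is of one of the following types.
The type fixes an integer $r$ and a pair $(T_r,V_r)$.
\begin{center}\upshape
\begin{tabular}{c|l|c|c}
type&condition&$r$&$(T_r,V_r)$\\ \hline
A&$p_k=|c_k-s_k|$, and $p_k>0$ or $k=0$&$k$&$(1,0)$\\
B&$p_k=-2$, $\ k>\max(c,s)$, $\ \ell_k=1$&$k-1$&$(1,1)$\\
C&$p_k=0$, $\ c_k=s_k$, $\ k\ge1$&$k-1$&$(2,1)$
\end{tabular}
\end{center}
\end{definition}

To a path $w\in\cP(n;c,s)$ we apply the following procedure,
starting with $w^{(0)}=w$ and $i=1$.
\begin{enumerate}
\item
Record the local energies of $w^{(i-1)}$ as the $i$-th row of a table,
and put $\ell_i=E(w^{(i-1)})$. Following \cite{Sak}, we call this table the
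{\it local energy distribution}. If $w^{(i-1)}$ is terminal,
put $r=i-1$ and go to Step 4.

\item
Trim $w^{(i-1)}$. If the result has boundary term $1$, move its first letter
to the end. Then, as long as the word begins with $21$, move these two
letters to the end.

\item
Write the resulting word as
$$x_1(21)^{a_1}\,x_2(21)^{a_2}\cdots x_p(21)^{a_p},$$
where all factors $21$ of the word are displayed.
Let $w^{(i)}=x_1\cdots x_p$, starting from height $c_i$.
Define the {\it rigging sequence} $f^{(i)}\in\Z^p$ by
$$f^{(i)}_j=a_j-H_j(w^{(i)}),$$
and let $d_i$ be its least period under cyclic shifts.
Increase $i$ by one and return to Step 1.

\item
Let $\nu$ be the partition with column lengths $\ell_1,\dots,\ell_{r+1}$.
It is admissible by Proposition \ref{prop:E=Q}, with the same $r$.
Take $(T_r,V_r)$ from Definition \ref{def:adm}, and for $i=r,\dots,1$
define rational numbers by
\begin{equation}\label{eq:TV}
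V_{i-1}=V_i+\frac{m_i}{p_i}\,T_i,\qquad T_{i-1}=T_i+2V_{i-1}.
\end{equation}

\item
Let $\Lambda$ be the least positive integer such that
$\Lambda T_i\in d_i\Z$ for all $1\le i\le r$.
\end{enumerate}

Let $\kappa(p,m,d)$ be the number of sequences in $\Z_{\ge0}^p$ with sum $m$
and least cyclic period $d$. For $d\mid p$, M\"obius inversion gives
$$\kappa(p,m,d)=\sum_{e\mid d,\ p\mid me}\mu(d/e)\binom{e+me/p-1}{e-1}.$$
We can now state the main result.

\begin{theorem}\label{th:main}
Consider promotion on $\cP(n;c,s)$.
\begin{enumerate}
\item[\rm(1)]
The data $(\nu;d_1,\dots,d_r)$ are constant on each orbit,
and the length of the orbit is $\Lambda T_0$.
\item[\rm(2)]
The partitions $\nu$ that occur are exactly the admissible ones.
For admissible $\nu$ and divisors $d_i$ of $p_i$, the number of orbits
with data $(\nu;d_1,\dots,d_r)$ is
$$\frac1\Lambda\prod_{i=1}^r\kappa(p_i,m_i,d_i).$$
\end{enumerate}
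\end{theorem}

This determines the cycle type of $\partial$, and hence its order.
The orbits are always short compared with the exponential number of
tableaux, although the order can be very large.

\begin{corollary}\label{cor:bound}
Every orbit of promotion on a straight or skew shape with two rows and
$n$ boxes has length at most $2(n+2)^{2+\sqrt n}$.
\end{corollary}

\begin{corollary}\label{cor:order}
On the shape $(b+2,b)$, with $n=2b+2$ boxes, every orbit has length less
than $n^2$. There are constants $C_1,C_2>0$ such that, for all large $n$,
the order of promotion lies between $e^{C_1n^2}$ and $e^{C_2n^2}$.
\end{corollary}

\begin{remark}
(a) Multiplying the number of orbits by their length, we find that the number
of tableaux with a given admissible $\nu$ is the fermionic expression
$$T_0\prod_{i=1}^r\binom{p_i+m_i-1}{m_i}.$$
(b) Let $c=0$, fix $\nu$, and let $n$ grow with the second row of the shape
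of length $|\nu|$. For large $n$ the type is A and $p_i=n-i-2Q_i$.
The orbit lengths divide $T_0\prod_{m_i>0}p_i$, which is a polynomial in $n$
(see Section 5.2). This is the regime studied in \cite{P}, and the
existence of such a polynomial is due to that paper.
\end{remark}

\begin{remark}
Striker and Williams \cite{SW} identify promotion on a two-row skew shape
with rowmotion on the order ideals of a poset. That poset is a product of
two chains with a staircase removed from one corner.
Theorem \ref{th:main} therefore also gives the orbits of rowmotion
on these posets.
\end{remark}

\begin{example}
Consider the following tableau of shape $(8,6)$ and its path:
$$\begin{array}{cccccccc}
1&2&4&5&8&9&13&14\\ 3&6&7&10&11&12
\end{array}\qquad w=11211221122211\in\cP(14;0,2).$$
Steps 2 and 3 give
\begin{align*}
\hat w&=1(21)\,1\,2(21)\,1\,2\,2(21)\,1,
&w^{(1)}&=1121221,&f^{(1)}&=(1,0,0,0,0,0,0),\\
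\hat w^{(1)}&=1(21)\,2(21),&w^{(2)}&=12,&f^{(2)}&=(1,0),
\end{align*}
and $w^{(2)}$ is terminal of type B. The local energy distribution is
$$\begin{array}{c|cccccccccccccc|c}
w^{(0)}&0&0&1&0&0&0&1&0&0&0&0&1&0&0&\ell_1=3\\
w^{(1)}&0&0&1&0&0&1&0&&&&&&&&\ell_2=2\\
w^{(2)}&0&1&&&&&&&&&&&&&\ell_3=1
\end{array}$$
Thus $m_1=m_2=1$, $p_1=d_1=7$ and $p_2=d_2=2$. From (\ref{eq:TV}),
$$(T_2,V_2)=(1,1),\qquad(T_1,V_1)=\left(4,\tfrac32\right),\qquad
(T_0,V_0)=\left(\tfrac{57}7,\tfrac{29}{14}\right).$$
Hence $\Lambda=14$, and the orbit has length $114$.
\end{example}

\begin{example}
The shape $(8,6)$ has ten admissible partitions.
In each of them $d_i=p_i$ if $m_i>0$, and $d_i=1$ otherwise.
$$\begin{array}{l|c|l|c|c|c|c}
(\ell_1,\ell_2,\dots)&\mbox{type}&(p_1,\dots,p_r)&T_0&\Lambda&
\mbox{length}&\mbox{orbits}\\ \hline
(6)&\rm A&(1)&13&1&13&1\\
(4,1,1)&\rm B&(5,2)&43/5&5&43&7\\
(3,2,1)&\rm B&(7,2)&57/7&14&114&1\\
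(2,1,1,1)&\rm B&(9,6,2)&73/9&9&73&1\\
(5,1)&\rm C&(3)&28/3&3&28&5\\
(4,2)&\rm C&(5)&28/5&5&28&3\\
(3,3)&\rm C&(7)&4&1&4&1\\
(3,1,1)&\rm C&(7,4)&58/7&7&58&4\\
(2,2,1)&\rm C&(9,4)&8&2&16&2\\
(1,1,1,1)&\rm C&(11,8,4)&8&1&8&1
\end{array}$$
These orbits contain $1001$ tableaux in total, as they should.
The least common multiple of their lengths is
$$2^4\cdot3\cdot7\cdot13\cdot19\cdot29\cdot43\cdot73=7{,}554{,}844{,}752,$$
which is the value reported in \cite{SW}.
\end{example}

\section{Conserved energies and the configuration}
\subsection{Statement}
The aim of this section is to prove the following analogue of the formula
$E_l=Q_l$ of \cite{Sak}.

\begin{proposition}\label{prop:E=Q}
The procedure of Section 3 is well defined and stops.
For $1\le i\le r$ we have $p_i\ge1$ and
$$w^{(i)}\in\cP(p_i;c_i,s_i),\qquad f^{(i)}\in\Z_{\ge0}^{p_i},\qquad
\sum_jf^{(i)}_j=\ell_i-\ell_{i+1}.$$
The partition $\nu$ is admissible, with the same $r$ and the same type as
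$w^{(r)}$. Both $\nu$ and the sequences $f^{(i)}$, up to cyclic shifts,
are invariant under promotion.
\end{proposition}

Thus the total energy in the first $l$ rows of the table is conserved.
It equals the number $Q_l$ of boxes in the first $l$ columns of $\nu$.

For a path $w$, let $N(w)$ be the length of its orbit, and put
$$V(w)=\sum_{t=0}^{N(w)-1}\beta(\partial^tw).$$
This is the amount of energy that crosses the boundary in one period.
We have to keep track of it together with $N(w)$.

\subsection{Lemmas on the local energy}
The first lemma is a local conservation law.

\begin{lemma}\label{lem:local}
Let $w\in\cP(n;c,s)$ with $n\ge1$.
If $w$ rotates, then $H_{j-1}(\partial w)=H_j(w)$ for all $j$.
If $w$ hits the floor at $z$, then $H_z(w)=1$ and
\begin{equation}\label{eq:local}
H_{j-1}(\partial w)=H_j(w)+\delta_{j,z-1}-\delta_{j,z}\qquad(1\le j\le n).
\end{equation}
In particular $E(\partial w)=E(w)$.
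\end{lemma}
{\bf Proof.}
The case $n=1$ is trivial, so let $n\ge2$.

Suppose that $w$ rotates. Only $j=1$ and $j=n$ need an argument.
If $x_1=1$, then $w$ has no interior zero. Hence
$H_n(w)=H(x_n\otimes x_1)=H_{n-1}(\partial w)$, and
$H_1(w)=0=\beta(\partial w)$.
If $x_1=2$, then $H_n(w)=0=H_{n-1}(\partial w)$.
The interior heights of $\partial w$ are $h_{i+1}+1>0$, so
$\beta(\partial w)=H(x_1\otimes x_2)=H_1(w)$.

Suppose that $w$ hits the floor at $z$, and write $\partial w=y_1\cdots y_n$.
By (\ref{eq:hit}), the $i$-th height of $\partial w$ is $h_{i+1}-1$ for
$i\le z-2$, and is $h_{i+1}+1$ for $z-1\le i\le n-1$.
If $z<n$, then $x_zx_{z+1}=21$. If $z=n$, then $\beta(w)=1$.
So $H_z(w)=1$ in both cases. We check (\ref{eq:local}) for each $j$.
\begin{itemize}
\item
For $j=z$, we have $y_{z-1}=1$, so $H_{z-1}(\partial w)=0$.
\item
Let $z\ge3$. Since $h_{z-1}=1$ and $h_{z-2}>0$, we have $x_{z-1}=2$.
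Hence $H_{z-1}(w)=0$ and $H_{z-2}(\partial w)=1$, which is the case $j=z-1$.
Moreover $z-2$ is an interior zero of $\partial w$.
So $\beta(\partial w)=0=H_1(w)$, which is the case $j=1$.
\item
Let $z=2$. Then $y_1=1$, $y_n=2$, and $\partial w$ has no interior zero.
So $\beta(\partial w)=1=H_1(w)+1$, which is the case $j=1=z-1$.
\item
For $j=n\ne z$, we have $\beta(w)=0$ because $z$ is an interior zero,
and $H_{n-1}(\partial w)=0$ because $y_n=2$.
\item
For all other $j$, we have $y_{j-1}y_j=x_jx_{j+1}$. \qed
\end{itemize}

\begin{lemma}\label{lem:trim}
Trimming is a bijection that commutes with $\partial$.
If $\hat w$ is nonempty, then $\beta(\hat w)=\beta(w)$.
In that case $w$ and $\hat w$ have the same $E$, $N$ and $V$.
\end{lemma}
{\bf Proof.}
The first statement is proved in the Appendix.
A deleted letter does not belong to a factor $21$, so it remains to
compare the boundary terms. If $\beta(\hat w)=1$, then $w$ begins with $1$,
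ends with $2$ and has no interior zero, so $\beta(w)=1$.
Conversely let $\beta(w)=1$. All heights of $\hat w$ are then positive.
If $c=0$, then $h_2$ is a height of $\hat w$, so $x_2=1$.
If $s=0$, then in the same way $x_{n-1}=2$.
Thus $\hat w$ begins with $1$ and ends with $2$, and $\beta(\hat w)=1$. \qed

\begin{lemma}\label{lem:term}
A path has energy $0$ if and only if it is terminal of type A.
For terminal paths of types A, B and C, the pair $(N,V)$ equals
$(1,0)$, $(1,1)$ and $(2,1)$ respectively, and the energy equals
$0$, $1$ and $m$. A non-terminal path has nonempty $\hat w$.
\end{lemma}
{\bf Proof.}
A path without a factor $21$ has the form $1^a2^b$, and its boundary term
is $1$ when $a,b\ge1$. This proves the first statement.
Paths of types A and B are fixed by $\partial$.
In type C, promotion exchanges the trimmed paths $(21)^m$ and $(12)^m$,
whose boundary terms are $0$ and $1$.
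Finally, $\hat w$ is empty only for terminal paths of types A and B. \qed

\subsection{Reduction to a shorter path}
In this subsection $c,s\ge1$, until the proof of Proposition \ref{prop:E=Q}.
Call a path {\it normal} if it is nonempty, does not begin with $21$,
and has boundary term $0$.
For $u=x_1\cdots x_p\in\cP(p;c-1,s-1)$ with $p\ge1$, and $f\in\Z_{\ge0}^p$, put
\begin{equation}\label{eq:W}
W(u,f)=x_1(21)^{a_1}\cdots x_p(21)^{a_p},\qquad a_j=f_j+H_j(u).
\end{equation}
We regard this word as starting from height $c$, and write $|f|=\sum_jf_j$.

\begin{lemma}\label{lem:W}
The map $W$ is a bijection from the pairs $(u,f)$ onto the normal paths
from height $c$ to height $s$. The path $w=W(u,f)$ has energy
$E(w)=E(u)+|f|$ and length $p+2E(w)$.
\end{lemma}
{\bf Proof.}
Two factors $21$ of a word never overlap. So a nonempty word $w$ that does
not begin with $21$ has a unique expression
$x_1(21)^{a_1}\cdots x_p(21)^{a_p}$ in which all factors $21$ are displayed.
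They are all displayed exactly when $a_j\ge H(x_j\otimes x_{j+1})$ for $j<p$.

Let $g_j$ be the heights of $u=x_1\cdots x_p$, starting from $g_0=c-1$.
After the letter $x_j$ the word $w$ is at height $g_j+1$,
and each pair in the following block descends to height $g_j$.
The minimum of the $g_j$ is attained at an end, where the values are
$c-1\ge0$ and $s-1\ge0$, or at some $j$ with $x_jx_{j+1}=21$, where $a_j\ge1$.
Hence $w$ is a path if and only if $u$ is.

If $a_p\ge1$, then $w$ ends with $1$ and $\beta(w)=0$.
Let $a_p=0$. Every interior zero $j$ of $u$ has $a_j\ge1$, so $w$ has an
interior zero if and only if $u$ has one. Then $\beta(w)=\beta(u)$.
Therefore $w$ is normal exactly when $a_p\ge H_p(u)$.
In that case $E(w)=\sum_ja_j$, which gives the remaining assertions. \qed

\bigskip
Let $\sigma f=(f_2,\dots,f_p,f_1)$ be the cyclic shift.

\begin{proposition}\label{prop:red}
Let $w=W(u,f)$ and $a=f_1+\beta(\partial u)$. Then
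\begin{equation}\label{eq:return}
\partial^{2a+1}w=W(\partial u,\sigma f).
\end{equation}
None of $\partial w,\dots,\partial^{2a}w$ is normal, and exactly $a$ of them
have boundary term $1$.
Every nonempty path that is not terminal of type C is taken to a normal
path in its own orbit by the moves of Step 2.
\end{proposition}
{\bf Proof.}
Write $\partial u=y_1\cdots y_p$ and
$W(\partial u,\sigma f)=y_1(21)^{a_1'}\cdots y_p(21)^{a_p'}$.
Then $a_p'=a$. We claim that
\begin{equation}\label{eq:first}
\partial w=(21)^{a_p'}\,y_1(21)^{a_1'}\cdots y_{p-1}(21)^{a_{p-1}'}\,y_p .
\end{equation}
We use the heights $g_j$ of $u$, and read indices modulo $p$.

Suppose that $u$ rotates. Then $a'_{j-1}=a_j$ by Lemma \ref{lem:local}.
If $x_1=1$, then $g_j\ge1$ for all $j\ge1$, so $w$ never reaches height $0$.
Hence $w$ rotates for either value of $x_1$, and (\ref{eq:first}) follows.

Suppose that $u$ hits the floor at $z$. By Lemma \ref{lem:local},
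$$a_z\ge1,\qquad a'_{j-1}=a_j+\delta_{j,z-1}-\delta_{j,z}.$$
Since $g_j\ge1$ for $1\le j<z$, the path $w$ first reaches height $0$ in the
first pair of the block that follows $x_z$. By (\ref{eq:hit}), promotion
deletes $x_1$, appends $2=y_p$, and makes the replacement
$$x_z(21)^{a_z}=2\,21\,(21)^{a_z-1}\ \longmapsto\ 2\,11\,(21)^{a_z-1}
=(21)\,1\,(21)^{a_z-1}.$$
Thus $x_z$ becomes $1=y_{z-1}$, and one pair passes from block $z$ to block
$z-1$. This is again (\ref{eq:first}).

Now consider any path that begins with $21$. It is not normal,
its boundary term is $0$, and it rotates. The new path begins with $1$ and
ends with $2$. All its heights are positive: the interior ones have been
raised by one, and $c,s\ge1$. So it has boundary term $1$, and it rotates
as well. Hence $\partial^2$ moves the initial pair $21$ to the end.
Applying this $a$ times to (\ref{eq:first}) proves (\ref{eq:return}) and
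the statement about the intermediate paths.

A path with boundary term $1$ never reaches height $0$, so it rotates.
Therefore each move in Step 2 is a power of $\partial$.
After any such move the word ends with $1$, so its boundary term is $0$.
The moves stop at a normal path, unless the word is $(21)^m$ or $(12)^m$.
\qed

\bigskip
It follows that $W$ identifies the orbits of the map
$(u,f)\mapsto(\partial u,\sigma f)$ with the orbits of $\partial$ on nonempty
paths that are not terminal of type C.
If $f$ has least period $d$, then the orbit of $(u,f)$ has length
\begin{equation}\label{eq:M}
M=\mathrm{lcm}\bigl(N(u),d\bigr).
\end{equation}
Summing the number $a$ of Proposition \ref{prop:red} over this orbit,
we obtain for $w=W(u,f)$
\begin{equation}\label{eq:NV}
V(w)=\frac{M}{N(u)}\,V(u)+\frac Mp\,|f|,\qquad N(w)=M+2V(w).
\end{equation}

\bigskip\noindent
{\bf Proof of Proposition \ref{prop:E=Q}.}
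Let $c,s\ge0$ be arbitrary, and suppose that
$w^{(i-1)}\in\cP(p_{i-1};c_{i-1},s_{i-1})$ is not terminal.
Then $\ell_i\ge1$ by Lemma \ref{lem:term}.
Trimming removes $\tau_i$ letters, where $\tau_i$ counts how many of the two
numbers $c,s$ are smaller than $i$. The trimmed path runs from height $c_i+1$
to height $s_i+1$. By Proposition \ref{prop:red}, Step 2 takes it to a
normal path in the same orbit. This normal path has energy $\ell_i$, by
Lemmas \ref{lem:local} and \ref{lem:trim}.
By Lemma \ref{lem:W} it equals $W(w^{(i)},f^{(i)})$, where $f^{(i)}$ is
nonnegative with sum $\ell_i-\ell_{i+1}$, and $w^{(i)}$ is a nonempty path
of length
\begin{equation}\label{eq:prec}
p_{i-1}-\tau_i-2\ell_i=p_i .
\end{equation}
The lengths decrease, so the procedure stops.

If $w^{(r)}$ is of type A, then $\nu$ has $k=r$ columns and $p_k=|c_k-s_k|$.
This number is positive when $r\ge1$.
In the other two cases $k=r+1$.
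In type B we have $p_r=2$, $c_r=s_r=0$ and $\ell_k=1$, so $p_k=-2$.
In type C the trimmed path has length $2\ell_k$ and equal end heights,
so $p_k=0$ and $c_k=s_k$. These are the conditions of Definition \ref{def:adm}.

Finally, non-terminal paths in the same orbit have the same energy.
By Proposition \ref{prop:red}, their pairs $(w^{(1)},f^{(1)})$ lie in the same
orbit of $(\partial,\sigma)$. The invariance follows by induction on $r$. \qed

\section{Proof of Theorem \ref{th:main}}
\subsection{Orbit lengths and enumeration}
(1) The data are constant on orbits by Proposition \ref{prop:E=Q}.
For $0\le i\le r$, let $\Lambda_i$ be the least positive integer such that
$\Lambda_iT_j\in d_j\Z$ for all $i<j\le r$.
The integers with this property are the multiples of $\Lambda_i$.
We have $\Lambda_r=1$ and $\Lambda_0=\Lambda$.
We show by descending induction on $i$ that
\begin{equation}\label{eq:ind}
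N(w^{(i)})=\Lambda_iT_i,\qquad V(w^{(i)})=\Lambda_iV_i .
\end{equation}
For $i=r$ this is Lemma \ref{lem:term}. Assume it for some $i\ge1$, and take
$(u,f)=(w^{(i)},f^{(i)})$. The number $M$ of (\ref{eq:M}) is the least
positive multiple of $\Lambda_iT_i$ that is divisible by $d_i$.
Hence $M=\Lambda_{i-1}T_i$. By (\ref{eq:NV}), Lemma \ref{lem:trim}
and (\ref{eq:TV}),
\begin{align*}
V(w^{(i-1)})&=\Lambda_{i-1}\Bigl(V_i+\frac{m_i}{p_i}T_i\Bigr)
=\Lambda_{i-1}V_{i-1},\\
N(w^{(i-1)})&=\Lambda_{i-1}\bigl(T_i+2V_{i-1}\bigr)=\Lambda_{i-1}T_{i-1}.
\end{align*}
This proves (\ref{eq:ind}). The case $i=0$ is the assertion.

(2) Only admissible partitions occur, by Proposition \ref{prop:E=Q}.
Conversely, let $\nu$ be admissible.
The conditions of Definition \ref{def:adm}, together with (\ref{eq:prec}),
say that $\cP(p_r;c_r,s_r)$ contains a terminal path of the same type as
$\nu$ and of energy $\ell_{r+1}$. Such paths form a single orbit.
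If $r\ge1$, then $p_r\ge1$, and so $p_i\ge1$ for $1\le i\le r$.

Let $1\le i\le r$. Take an orbit $\mathcal O\subset\cP(p_i;c_i,s_i)$ of energy
$\ell_{i+1}$ which has the prescribed data at the levels above $i$.
By (\ref{eq:ind}) it has $\Lambda_iT_i$ elements.
Consider the pairs $(u,f)$ in which $u\in\mathcal O$ and $f\in\Z_{\ge0}^{p_i}$
has sum $m_i$ and least period $d_i$.
Each orbit of $(\partial,\sigma)$ on these pairs has length
$\Lambda_{i-1}T_i$, so there are
$$\frac{\Lambda_i}{\Lambda_{i-1}}\,\kappa(p_i,m_i,d_i)$$
such orbits. Apply $W$ and restore the trimmed letters.
We obtain paths in $\cP(p_{i-1};c_{i-1},s_{i-1})$ of energy $\ell_i\ge1$.
They are not terminal, because their trimmed paths are normal and of
positive energy. By Proposition \ref{prop:red}, we obtain in this way,
exactly once, every orbit of non-terminal paths that reduces to
$\mathcal O$ with the prescribed $m_i$ and $d_i$.
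Multiplying over $i=r,\dots,1$ gives the stated number.
For each $i$ some divisor $d_i$ has $\kappa(p_i,m_i,d_i)>0$,
so $\nu$ does occur. \qed

\subsection{Proofs of the corollaries}
{\bf Proof of Corollary \ref{cor:bound}.}
Let $\Pi_i$ be the product of the $p_j$ with $i<j\le r$ and $m_j>0$.
By (\ref{eq:TV}) and descending induction, $\Pi_iT_i$ and $\Pi_iV_i$ are
integers. Now $d_i\mid p_i$, and $d_i=1$ when $m_i=0$.
So $\Pi_0T_i\in d_i\Z$ for $1\le i\le r$, and $\Lambda$ divides $\Pi_0$.
Definition \ref{def:adm} gives $|\nu|\le n/2$.
Hence $\nu$ has at most $\sqrt n$ different row lengths, and
$\Lambda\le n^{\sqrt n}$.

It remains to show that $T_0\le2(n+2)^2$. We may assume $r\ge1$.
We claim that $V_i/T_i\le(\ell_{i+1}+1)/p_i$.
This holds for $i=r$ in each of the three types.
If it holds for some $i\ge1$, then $V_{i-1}/T_i\le(\ell_i+1)/p_i$.
Since $\tau_i\le2$, equation (\ref{eq:prec}) gives
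$$\frac{V_{i-1}}{T_{i-1}}\le\frac{\ell_i+1}{p_i+2\ell_i+2}
\le\frac{\ell_i+1}{p_{i-1}},\qquad
\frac{T_{i-1}}{T_i}\le\frac{p_i+2\ell_i+2}{p_i}\le\frac{p_{i-1}+2}{p_i}.$$
The first inequality proves the claim. Multiply the second over
$1\le i\le r$, and use $p_{i-1}+2\le p_{i-2}$ for $i\ge2$.
We get $T_0\le n(n+2)T_r\le2(n+2)^2$. \qed

\bigskip\noindent
{\bf Proof of Corollary \ref{cor:order}.}
Here $c=0$ and $s=2$. If $\nu$ has at most one column, then it is of type A
and the orbit has length $n-1$. Let $\nu$ have $k\ge2$ columns.
Then $c_k=s_k=0$, so its type is B or C. Put $\gamma=\ell_k+1$ and
$$e=\frac{p_1+1}2=\frac n2-\ell_1,\qquad L=\ell_2+1 .$$
We have $\tau_2=1$, and $\tau_i=2$ for $i\ge3$.
Descending induction with (\ref{eq:TV}) and (\ref{eq:prec}) gives
$$\gamma V_i=\ell_{i+1}+1\quad(1\le i\le r),\qquad
\gamma T_i=p_i\quad(2\le i\le r),\qquad\gamma T_1=p_1+1 .$$
Since $m_1=n/2+1-e-L$, one more step gives
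\begin{equation}\label{eq:s2}
\gamma p_1T_0=2ep_1+2Lp_1+4em_1=2\bigl((n+1)e-L\bigr).
\end{equation}
Moreover $\gamma p_1T_i\in p_i\Z$ for $1\le i\le r$,
so $\Lambda$ divides $\gamma p_1$.
Thus the orbit length divides (\ref{eq:s2}), which is less than $n^2$
because $e\le n/2-1$. The order of promotion therefore divides
$\mathrm{lcm}(1,2,\dots,n^2)=e^{O(n^2)}$.

For the lower bound, let $2\le L\le e$ and $e+L\le n/2+1$. The path
$$u=1^{e-L+1}\,2^{e-L+1}\,(12)^{L-2}\,1\in\cP(2e-1;0,1)$$
has energy $L-1$. For any $f$ with $|f|=n/2+1-e-L$, the path $1\,W(u,f)$
lies in $\cP(n;0,2)$ and has the parameters $e$ and $L$.
Suppose that $P=(n+1)e-L$ is prime. Then $P>n$, so $P$ does not divide
$\gamma p_1$. By (\ref{eq:s2}) it divides the orbit length $\Lambda T_0$.

For large $n$, this applies to every prime $P$ with $n^2/7<P\le n^2/5$ for
which the fractional part of $P/(n+1)$ lies in $[0.9,0.95]$.
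Indeed, $e=\lceil P/(n+1)\rceil$ and $L=(n+1)e-P$ then satisfy
$2\le L\le n/8<e\le n/4$.
Vinogradov's estimate \cite[Chapter 25]{D} states that, for coprime $a$ and $q$,
$$\sum_{P\le x}(\log P)\exp(2\pi\sqrt{-1}\,aP/q)
=O\Bigl(\bigl(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\bigr)\log^4x\Bigr),$$
where $P$ runs over the primes. For a fixed integer $j\ne0$, the fraction
$j/(n+1)$ has reduced denominator of order $n$, so the corresponding sum is
$o(n^2)$ for $x\le n^2$.
By the prime number theorem and Weyl's criterion, the numbers $P/(n+1)$
with $n^2/7<P\le n^2/5$, weighted by $\log P$, become equidistributed
modulo $1$. The product of the primes selected above is therefore at least
$e^{C_1n^2}$ for some $C_1>0$, and this product divides the order. \qed

\appendix
\section{Promotion in terms of paths}
For a standard tableau with $n$ boxes and $1\le j<n$, let $t_j$ exchange the
entries $j$ and $j+1$ if the result is standard, and act trivially otherwise.
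Promotion is the composition
$$\partial=t_{n-1}\circ\cdots\circ t_2\circ t_1 .$$
This agrees with the definition by jeu de taquin \cite{St}.
On paths, $t_j$ exchanges the letters $x_j$ and $x_{j+1}$, unless
$x_jx_{j+1}=12$ and $h_{j-1}=0$. In that case it does nothing.

\bigskip\noindent
{\bf Proof of Lemma \ref{lem:prom}.}
The successive maps $t_j$ carry the first letter to the right.
A letter $2$ is never stopped, so the path rotates if $x_1=2$.
Let $x_1=1$. When this letter has reached position $j$, the height in front of
it is $h_j-1$. So it is stopped for the first time when $h_j=1$ and
$x_{j+1}=2$, that is, when $j+1=z$. It then stays at position $z-1$, and the
remaining maps carry the letter $x_z=2$ to the end. This gives (\ref{eq:hit}).
If there is no such $z$, the letter $1$ reaches the end. \qed

\bigskip
It remains to prove the first statement of Lemma \ref{lem:trim}.
The deleted letters are forced, so trimming is a bijection.
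If $c=0$, then a path of length at least two begins with $11$ or $12$
at height $0$, and $t_1$ acts trivially.
If $s=0$, then it ends with $22$, or with $12$ starting from height $0$,
and $t_{n-1}$ acts trivially.
The other maps $t_j$ act on $\hat w$ by the same rule as on $w$.
Hence trimming commutes with promotion.

\begin{thebibliography}{99}
\bibitem{D} H.~Davenport, {\it Multiplicative Number Theory}, 3rd ed.,
Springer, 2000.
\bibitem{EG} P.~Edelman and C.~Greene, Balanced tableaux,
Adv. Math. {\bf 63} (1987), 42--99.
\bibitem{FOY} K.~Fukuda, M.~Okado and Y.~Yamada, Energy functions in box ball
systems, Internat. J. Modern Phys. A {\bf 15} (2000), 1379--1392.
\bibitem{H} M.~Haiman, Dual equivalence with applications, including a
conjecture of Proctor, Discrete Math. {\bf 99} (1992), 79--113.
\bibitem{KS} A.~N.~Kirillov and R.~Sakamoto, Relationships between two
approaches: rigged configurations and 10-eliminations,
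Lett. Math. Phys. {\bf 89} (2009), 51--65.
\bibitem{KTT} A.~Kuniba, T.~Takagi and A.~Takenouchi, Bethe ansatz and inverse
scattering transform in a periodic box-ball system,
Nuclear Phys. B {\bf 747} (2006), 354--397.
\bibitem{PPR} T.~K.~Petersen, P.~Pylyavskyy and B.~Rhoades, Promotion and cyclic
sieving via webs, J. Algebraic Combin. {\bf 30} (2009), 19--41.
\bibitem{P} L.~Pierson, Orbit lengths for promotion on 2-row and near-hook
tableaux, preprint, 2025.
\bibitem{R} B.~Rhoades, Cyclic sieving, promotion, and representation theory,
J. Combin. Theory Ser. A {\bf 117} (2010), 38--76.
\bibitem{Sak} R.~Sakamoto, Kirillov--Schilling--Shimozono bijection as energy
functions of crystals, Int. Math. Res. Not. (2009), 579--614.
\bibitem{Schu} M.~P.~Sch\"utzenberger, Promotion des morphismes d'ensembles
ordonn\'es, Discrete Math. {\bf 2} (1972), 73--94.
\bibitem{St} R.~P.~Stanley, Promotion and evacuation,
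Electron. J. Combin. {\bf 16}(2) (2009), R9.
\bibitem{SW} J.~Striker and N.~Williams, Promotion and rowmotion,
European J. Combin. {\bf 33} (2012), 1919--1942.
\bibitem{YYT} D.~Yoshihara, F.~Yura and T.~Tokihiro, Fundamental cycle of a
periodic box-ball system, J. Phys. A {\bf 36} (2003), 99--121.
\end{thebibliography}

\end{document}
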